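\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{open}{Open problem}

\newcommand{\XEQ}{\operatorname{XEQ}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\title{Short Proofs of the Limits of\\ Quantum Multiparty Simultaneous Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montealegre, Rapaport, and Valenzuela showed that quantum messages cannot
replace public randomness in the $k$-player Simultaneous Message Passing
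(SMP) model, even for a total Boolean function. We give simpler proofs of
their three lower bounds.

For XOR Equality on $n$-bit strings, we recover their bound of
$\frac18\min\{n,k^2\}$ qubits on total communication. The proof applies
subadditivity of conditional entropy twice and analyzes one threshold test.
It uses no Fourier analysis, matrix norm estimates, or random access codes.
It also raises the bound on maximum message length from
$\Omega(\min\{n/k,k\})$ to $\Omega(\min\{n,k\})$.

For Multiparty Index Coordination, one application of the triangle
inequality replaces two direct product theorems. It gives the unambiguous
bound $\Omega(n^{1-1/k})$ and, for every fixed error $\varepsilon<1/4$, the
bound $\Omega(n^{1-1/(\lfloor k/2\rfloor+1)})$, with constants independent
of $k$. The latter exponent equals the known one for odd $k$, exceeds it for
even $k$, and is optimal for $k=2$.
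\end{abstract}

\section{Introduction}

In the SMP model~\cite{yao}, $k$ players each send one message about their
own input to a referee, who must then answer. Public randomness lets the
players agree on what to report. For two-player \textsc{Equality}, quantum
fingerprints~\cite{bcww} make such agreement almost unnecessary, and it is
natural to ask how far this phenomenon extends.

Montealegre, Rapaport, and Valenzuela~\cite{mrv} proved that it fails for
the total Boolean function \textsc{XOR Equality}, $\XEQ_{k,n}$, which asks
whether $k$ strings of length $n$ have XOR zero. Two public-coin bits per
player suffice, but for $k\ge8$ a quantum protocol must send
$\frac18\min\{n,k^2\}$ qubits in total. Their proof has several layers. A
random access code bound limits the span of the parities that a message
predicts well. A hard distribution is built from a vector orthogonal to
these spans. Fourier inversion and a parity factorization then express the
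referee's advantage as a sum over parities, which is bounded using a matrix
norm estimate from~\cite{brw}.

\begin{question}
Is there a direct reason why each additional player makes \textsc{XOR
Equality} harder?
\end{question}

The same paper gives two lower bounds for a relation, \textsc{Multiparty
Index Coordination}, $\IC_{k,n}$. The bounded-error proof reduces to a
two-register direct product theorem that was obtained by semidefinite
programming duality~\cite{gkrw}. The unambiguous proof develops a second
direct product theorem from a factorization of subspaces.

\begin{question}
Can one elementary argument handle both error regimes?
\end{question}

\subsection{Our Contributions}

The answer to both questions is yes. Apart from the standard facts stated in
Section~\ref{sec:prelim}, our lower bounds are proved from scratch.
Table~\ref{tab:results} compares them with those of~\cite{mrv}.

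\step{The total Boolean function.}
Theorem~\ref{thm:xeq} proves the bound of~\cite{mrv} for $\XEQ_{k,n}$, with
the same constant and the same range of parameters. It also shows that some
player sends $\Omega(\min\{n,k\})$ qubits. With $k=n$ players, the separation
is therefore two bits against $\Theta(n)$ qubits.

\step{The relational problem.}
Theorems~\ref{thm:bounded} and~\ref{thm:unamb} obtain both bounds for
$\IC_{k,n}$ from a single inequality. The bounded-error result allows error
up to $1/4$ instead of $1/8$. For $k=2$ it gives the tight bound
$\Omega(\sqrt n)$ in place of $\Omega(n^{1/3})$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Problem} & \textbf{Error Regime} & \textbf{Bound in~\cite{mrv}} & \textbf{This Paper}\\
\midrule
$\XEQ_{k,n}$ & Error $1/3$ & $\Omega(\min\{n/k,k\})$, $k\ge8$ & $\Omega(\min\{n,k\})$\\
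$\IC_{k,n}$ & Bounded-Error & $\Omega(n^{(k-1)/(k+1)})$, $\varepsilon<1/8$
  & $\Omega(n^{1-1/(\lfloor k/2\rfloor+1)})$, $\varepsilon<1/4$\\
$\IC_{k,n}$ & Unambiguous & $\Omega(n^{1-1/k})$ & $\Omega(n^{1-1/k})$\\
\bottomrule
\end{tabular}
\caption{Quantum lower bounds on maximum message length.}
\label{tab:results}
\end{table}

\step{Proof ideas.}
\begin{enumerate}
\item \textbf{Total Boolean Function.}
Give the players uniform inputs and reveal their XOR $V$ to the referee. By
rerunning the protocol, the referee can now test any guess for any player's
input. This ability is worth a constant amount of new information about each
input, since $3n$ independent copies of the data used by the test reveal
about $n/2$ bits. On the other hand, $V$ is masked by the first player's
input, and only $m_1$ bits of that mask have leaked, where $m_1$ is the
length of the first message. So the gains on the other $k-1$ inputs add up
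to at most $m_1$. When messages are much shorter than $n$, this forces
$m_1=\Omega(k)$.

\item \textbf{Relational Problem.}
For each coordinate, purify each player's two average messages and write
them as $u\pm v$, where $v$ is typically short. Multiply out the tensor
product. Terms with many factors $v$ have small norm. Terms with few factors
$v$ are not numerous enough to account for the referee's success.
\end{enumerate}

Section~\ref{sec:related} credits the ideas we build on, and
Section~\ref{sec:prelim} lists our tools. Sections~\ref{sec:xeq}
and~\ref{sec:ic} treat the two problems and can be read independently.

\section{Related Work}\label{sec:related}

\noindent{\bf Shared Randomness vs.\ Quantum Communication.}
Gavinsky, Kempe, and de Wolf~\cite{gkw} and Gavinsky, Kempe, Regev, and de
Wolf~\cite{gkrw} separated the two resources with the relation $\IC_{2,n}$.
Gavinsky, Ito, and Wang~\cite{giw} did so with a promise function for three
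or more players. The closest work is~\cite{mrv}, from which we take both
problems and the upper bounds. We know of no other proofs of its three lower
bounds for general $k$.

\step{Entropy Arguments for Equality and for Sums.}
Repeating a message many times is an established technique for
\textsc{Equality}; see Babai and Kimmel~\cite{bk}. Bottesch, Gavinsky, and
Klauck~\cite{bgk} combine repetition with the chain rule, and
Lemma~\ref{lem:fingerprint} is in the same spirit. They condition on the
values of the repeated messages, which must therefore be classical, whereas
our copies may be quantum. Our accounting of the information in $V$ is akin
to the entropy increment argument of Kaimanovich and Vershik~\cite{kv} for
random walks, and to the chain rule used in information combining~\cite{hr}.

\step{State Identification.}
Purifying the two average messages is an idea from~\cite{gkrw}. Choosing the
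selector by pooling the first $k-1$ players follows~\cite{mrv}.
Lemma~\ref{lem:rac} is Nayak's argument~\cite{nayak} combined with a known
bound on fidelity~\cite{fvdg,jrs}. For $k=2$ and small error, the bound
$\Omega(\sqrt n)$ could also be obtained by combining that lemma with the
pure-state direct product theorem of~\cite{gkrw}. Our expansion removes the
need for such a theorem.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and all registers have finite
dimension. See~\cite{watrous} for background.

\subsection{Communication Models and Error Regimes}

In a \emph{quantum protocol}, player $P_j$ maps its input $x_j$ to a possibly
mixed state $\rho_j(x_j)$ of an $m_j$-qubit register $M_j$. The referee
measures $\bigotimes_j\rho_j(x_j)$. There is no shared randomness or prior
entanglement. We write $m=\max_jm_j$ and $C=\sum_jm_j$. In a
\emph{public-coin protocol}, messages are classical, and the players share a
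random string that the referee does not see.

The referee may abort. A protocol has \emph{error} $\varepsilon$ if on every
input it gives a valid answer with probability at least $1-\varepsilon$. It
is \emph{unambiguous} if, in addition, it never gives an invalid answer.

\subsection{Information-Theoretic Tools}

We write $H$ for von Neumann entropy, $H(A|B)=H(AB)-H(B)$, and
$I(X:A|B)=H(X|B)-H(X|AB)=H(A|B)-H(A|XB)$. Besides the chain rule, we use the
following facts.

\begin{enumerate}
\item[(F1)] \textbf{Subadditivity.}
$H(A_1\cdots A_t|B)\le\sum_i H(A_i|B)$, and $I(X:A)\le I(X:AB)$. Both are
forms of strong subadditivity.
\item[(F2)] \textbf{Capacity.}
If $X$ is classical and $B$ has $m$ qubits, then $I(X:B)\le m$.
\item[(F3)] \textbf{Testing.}
If a two-outcome measurement accepts $\rho_{XA}$ with probability at least
$p$ and $\rho_X\otimes\rho_A$ with probability at most $q\le1$, then
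$I(X:A)\ge p\log(1/q)-1$. This is monotonicity of the relative entropy
$D(\rho_{XA}\|\rho_X\otimes\rho_A)$ under the measurement.
\item[(F4)] \textbf{Binomial median~\cite{kb}.}
If the mean of a binomial random variable is an integer, then the variable
is at least its mean with probability at least $1/2$.
\end{enumerate}
Section~\ref{sec:ic} also needs two properties of the fidelity
$F(\rho^0,\rho^1)=\Tr\bigl|\sqrt{\rho^0}\sqrt{\rho^1}\bigr|$.
\begin{enumerate}
\item[(F5)] \textbf{Uhlmann's theorem.}
There are purifications $\psi^0,\psi^1$ of $\rho^0,\rho^1$, on a common
space, with $\langle\psi^0|\psi^1\rangle=F(\rho^0,\rho^1)$.
\item[(F6)] \textbf{Fidelity and information~\cite{fvdg,jrs}.}
If $X$ is a uniform bit and $B$ is in state $\rho^X$, then
$I(X:B)\ge1-F(\rho^0,\rho^1)$.
\end{enumerate}

\section{A Total Boolean Function Separation}\label{sec:xeq}

\begin{definition}[Problem $\XEQ_{k,n}$~\cite{mrv}]
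Let $k\ge2$ and $n\ge1$. Player $P_j$ holds $x_j\in\{0,1\}^n$. The answer is
$1$ if $x_1\oplus\cdots\oplus x_k=0^n$, and $0$ otherwise.
\end{definition}

\subsection{Classical Public-Coin Upper Bound}

We recall the protocol of~\cite{mrv}. The players share two uniform strings,
and each reports the inner products modulo $2$ of its input with them. Adding
the reports gives the two inner products with $\bigoplus_jx_j$, and the
referee accepts if both vanish. This takes two bits per player and has error
$1/4$.

\subsection{The Information in a Fingerprint}

Call states $(\sigma_x)_{x\in\{0,1\}^n}$ a \emph{fingerprint} if for every
$y$ there is a test that accepts $\sigma_y$ with probability at least $2/3$
and accepts each $\sigma_x$ with $x\ne y$ with probability at most $1/3$. A
fingerprint is informative even to someone who already holds a short message
about $x$.

\begin{lemma}[Fingerprints Add Information]\label{lem:fingerprint}
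Let $X$ be uniform on $\{0,1\}^n$. Suppose that, given $X=x$, the registers
$AB$ are in state $\sigma_x\otimes\beta_x$, where $(\sigma_x)$ is a
fingerprint and $B$ has $m$ qubits. Then
\[
  I(X:A|B)\ge\frac{n-3-2m}{6n}.
\]
\end{lemma}

\begin{proof}
Let $A^*=A_1\cdots A_{3n}$, where $A^*B$ is in state
$\sigma_x^{\otimes3n}\otimes\beta_x$ given $X=x$. We have
$H(A^*|B)\le3n\,H(A|B)$ by (F1), and $H(A^*|XB)=3n\,H(A|XB)$ by the product
form. Hence $I(X:A^*|B)\le3n\,I(X:A|B)$, and
\begin{equation}\label{eq:copies}
  I(X:A^*)\le I(X:B)+I(X:A^*|B)\le m+3n\,I(X:A|B).
\end{equation}

To bound the left side from below, measure $XA^*$ as follows. Read the value
$y$ of $X$, run the test for $y$ on each of the $3n$ copies, and accept if
the number $N$ of accepting runs is at least $2n$. On copies of $\sigma_y$,
we accept with probability at least $1/2$ by (F4). On copies of $\sigma_x$
with $x\ne y$, each run contributes a factor of at most
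$\frac23+\frac13\cdot4=2$ to $\mathbb E[4^N]$, so by Markov's inequality we
accept with probability at most $2^{3n}/4^{2n}=2^{-n}$. In the state
$\rho_X\otimes\rho_{A^*}$, the strings $y$ and $x$ are independent and agree
with probability $2^{-n}$. So (F3) applies with $p=1/2$ and $q=2^{1-n}$, and
gives $I(X:A^*)\ge(n-3)/2$. Substitute this in~\eqref{eq:copies}.
\end{proof}

\subsection{Quantum Lower Bound}

\begin{theorem}[Quantum Lower Bound for XOR Equality]\label{thm:xeq}
Every quantum protocol for $\XEQ_{k,n}$ with error $1/3$ satisfies
\begin{equation}\label{eq:main}
  C\ge\frac{k(k-1)(n-3)}{6n+2k}.
\end{equation}
Moreover, $C\ge\frac1{32}k\min\{n,k\}$ and $m\ge\frac1{32}\min\{n,k\}$. For
$k\ge8$,
\[
  C\ge\tfrac18\min\{n,k^2\}
  \qquad\text{and}\qquad
  m\ge\tfrac18\min\{n/k,k\}.
\]
\end{theorem}

\begin{proof}
Let the inputs $X_1,\dots,X_k$ be independent and uniform. Put
$V=\bigoplus_jX_j$ and $M=M_1\cdots M_k$, and let $M_{-j}$ denote all
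messages except $M_j$. Define the gain on input $j$ by
\[
  g_j:=H(X_j|M_j)-H(X_j|VM)=I(X_j:VM_{-j}\,|\,M_j).
\]

\step{Bounding the Total Gain.}
The pairs $X_jM_j$ are independent, and $(X_1,\dots,X_k)$ is in bijection
with $(V,X_2,\dots,X_k)$. By (F1),
\[
  \sum_{j=1}^kH(X_j|M_j)=H(X_1\cdots X_k|M)=H(VX_2\cdots X_k|M)
  \le n+\sum_{j=2}^kH(X_j|VM),
\]
where the last step first splits off $H(V|M)\le n$ by the chain rule.
Therefore $\sum_{j\ne1}g_j\le n-H(X_1|M_1)\le m_1$ by (F2). The same holds
with any player in the role of $P_1$. Adding these $k$ inequalities gives
\begin{equation}\label{eq:upper}
  (k-1)\sum_{j=1}^kg_j\le C.
\end{equation}

\step{Bounding Each Gain.}
Given $X_j$, the registers $A=VM_{-j}$ and $B=M_j$ are in a product state.
Furthermore, $A$ is a fingerprint of $X_j$. To test a guess $y$, read $V$,
prepare $\rho_j(y\oplus V)$ in place of the missing message, and accept if
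the referee outputs $1$. This is a run of the protocol on inputs whose XOR is
\[
  (V\oplus X_j)\oplus(y\oplus V)=X_j\oplus y.
\]
It thus accepts with probability at least $2/3$ if $X_j=y$, and at most $1/3$
otherwise. Lemma~\ref{lem:fingerprint} gives $g_j\ge(n-3-2m_j)/(6n)$.
With~\eqref{eq:upper}, this yields $(k-1)\bigl(k(n-3)-2C\bigr)\le6nC$, which
implies~\eqref{eq:main}.

\step{Reading Off the Constants.}
The answer depends on every input, so every player sends at least one qubit
and $C\ge k$. This gives $C\ge\frac1{32}k\min\{n,k\}$ for $n\le5$. For
$n\ge6$, the right side of~\eqref{eq:main} is at least
$(k^2n/4)/(8\max\{n,k\})$, which is the same bound.

Now let $k\ge8$. If $n\le8k$, then $C\ge k\ge n/8$. If $n>8k\ge64$, then
$k-1\ge\frac78k$, $n-3\ge\frac{15}{16}n$, and $6n+2k\le\frac{25}4n$, so
\eqref{eq:main} gives $C\ge\frac{21}{160}k^2>k^2/8$. The bounds on $m$ follow
from $m\ge C/k$.
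\end{proof}

\begin{corollary}[Total Boolean Separation]
With error $1/3$, two public-coin bits per player suffice for $\XEQ_{k,n}$.
A quantum protocol needs $m\ge\sqrt n/8$ when $n=k^2$ and $k\ge8$, and
$m\ge n/32$ when $k\ge n$.
\end{corollary}

\section{Exponential Separations for Multiparty Index Coordination}\label{sec:ic}

\begin{definition}[Problem $\IC_{k,n}$~\cite{mrv}]
Let $k\ge2$ and let $n\ge2$ be even. Player $P_j$ holds $x_j\in\{0,1\}^n$,
and $P_k$ also holds a \emph{selector} $S\subseteq[n]$ of size $n/2$. The
valid answers are the tuples $(i,x_1^{(i)},\dots,x_k^{(i)})$ with $i\in S$.
\end{definition}

\subsection{Classical Protocols for \texorpdfstring{$\IC_{k,n}$}{IC}}

With public coins, the players report a constant number of common random
indices together with their bits at those indices, and $P_k$ says which of
them lie in $S$. For any fixed $\varepsilon>0$, this is an unambiguous
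protocol with $m=O(\log n)$. With private coins only, there is an unambiguous
protocol with $m=O(n^{1-1/k})$~\cite{mrv}. We use the latter only to comment
on tightness.

\subsection{One Inequality for Both Regimes}

\begin{lemma}[Random Access Codes via Fidelity]\label{lem:rac}
Let $B$ be an encoding of a uniform $X\in\{0,1\}^n$ in at most $m$ qubits,
and let $\rho_i^b$ be its state conditioned on $X^{(i)}=b$. Then the numbers
$\delta_i=(1-F(\rho_i^0,\rho_i^1))/2$ satisfy $\sum_i\delta_i\le m/2$.
\end{lemma}

\begin{proof}
By (F6), (F1), and (F2),
$\sum_i2\delta_i\le n-\sum_iH(X^{(i)}|B)\le n-H(X|B)\le m$.
\end{proof}

\begin{proposition}[Success Bound]\label{prop:success}
Fix a quantum protocol for $\IC_{k,n}$ and an integer $d$ with
$(k-1)/2\le d\le k-1$. Let $\gamma_d=2^{-k}\sum_{t\le d}\binom kt$. There is
a selector $S$ such that, on independent uniform strings,
\begin{equation}\label{eq:success}
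  \sqrt p\le\sqrt{\gamma_d\,q}+\sqrt{m\,(11m/n)^d},
\end{equation}
where $p$ is the probability of a valid answer and $q$ is the probability of
an answer whose index lies in $S$.
\end{proposition}

\begin{proof}
\noindent{\bf Choosing the Selector.}
For $j<k$, let $\rho_{j,i}^0,\rho_{j,i}^1$ and $\delta_{j,i}$ be the states
and numbers that Lemma~\ref{lem:rac} associates with player $P_j$. Let $S$
consist of the $n/2$ coordinates with the smallest values of
$\sum_{j<k}\delta_{j,i}$. With $S$ fixed, define $\rho_{k,i}^0,\rho_{k,i}^1$
and $\delta_{k,i}$ in the same way. The lemma gives
\begin{equation}\label{eq:selector}
  \sum_{j<k}\delta_{j,i}\le\frac{(k-1)m}{n}\quad(i\in S),
  \qquad\qquad
  \sum_{i\in S}\sum_{j=1}^k\delta_{j,i}\le\frac{km}2.
\end{equation}

\step{Expanding the Messages.}
By (F5), the states $\rho_{j,i}^0,\rho_{j,i}^1$ have purifications
$u_{j,i}+v_{j,i}$ and $u_{j,i}-v_{j,i}$, where $\|v_{j,i}\|^2=\delta_{j,i}$
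and $\|u_{j,i}\|^2=1-\delta_{j,i}$. Conditioned on the players' bits at
coordinate $i$ being $b\in\{0,1\}^k$, the joint message is therefore purified
by
\[
  \psi_{i,b}=\bigotimes_{j=1}^k\bigl(u_{j,i}+(-1)^{b_j}v_{j,i}\bigr)
  =\sum_{T\subseteq[k]}(-1)^{\sum_{j\in T}b_j}\,w_{i,T}.
\]
Here $w_{i,T}$ is the product vector whose $j$-th factor is $v_{j,i}$ for
$j\in T$ and $u_{j,i}$ otherwise. Let $E_{i,b}$ be the referee's POVM element
for the answer $(i,b)$, acting as the identity on the purifying registers,
and set
\[
  a_T^2:=\sum_{i\in S}\sum_b\bigl\|E_{i,b}^{1/2}w_{i,T}\bigr\|^2
  \le\sum_{i\in S}\|w_{i,T}\|^2,
  \qquad a_T\ge0.
\]
Cross terms cancel when we average over $b$, so
$\sum_T|w_{i,T}\rangle\langle w_{i,T}|
 =2^{-k}\sum_b|\psi_{i,b}\rangle\langle\psi_{i,b}|$.
On the message registers, this is the unconditioned average message. Hence
$\sum_Ta_T^2=q$.

\step{Bounding the Referee's Success.}
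The vector $(E_{i,b}^{1/2}\psi_{i,b})_{i\in S,\,b}$ has squared norm $2^kp$.
The expansion writes it as a sum over $T$ of vectors of norm $a_T$. Apply the
triangle inequality, and then Cauchy--Schwarz separately to the
$\gamma_d2^k$ sets with $|T|\le d$ and to the remaining sets:
\begin{equation}\label{eq:triangle}
  \sqrt p\le2^{-k/2}\sum_Ta_T
  \le\sqrt{\gamma_d\,q}+\Bigl(\sum_{i\in S}\sum_{|T|>d}\|w_{i,T}\|^2\Bigr)^{1/2}.
\end{equation}
Now $\|w_{i,T}\|^2$ is the probability of obtaining $T$ when each $j$ is
included independently with probability $\delta_{j,i}$. Every set of $d+1$
players consists of its largest element and a $d$-subset of $[k-1]$. A union
bound over these sets and~\eqref{eq:selector} give
\[
  \sum_{i\in S}\sum_{|T|>d}\|w_{i,T}\|^2
  \le\sum_{i\in S}\Bigl(\sum_{j=1}^k\delta_{j,i}\Bigr)
     \frac1{d!}\Bigl(\sum_{j<k}\delta_{j,i}\Bigr)^d
  \le\frac{km}2\cdot\frac1{d!}\Bigl(\frac{(k-1)m}n\Bigr)^d.
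\]
Since $d!\ge(d/e)^d$, $k-1\le2d$, and $k/2\le d+\frac12\le2^d$, this is at
most $m(4em/n)^d\le m(11m/n)^d$.
\end{proof}

We will use~\eqref{eq:success} in the following rearranged form: for $c>0$,
\begin{equation}\label{eq:solve}
  \sqrt p-\sqrt{\gamma_d\,q}\ge c
  \quad\Longrightarrow\quad
  m\ge\tfrac1{11}\,c^{2/(d+1)}\,n^{1-1/(d+1)}.
\end{equation}

\subsection{Bounded-Error Quantum Lower Bound}

\begin{theorem}[Bounded-Error Lower Bound]\label{thm:bounded}
Let $0\le\varepsilon<1/4$ and $c=\sqrt{1-\varepsilon}-\sqrt{3/4}$. Every
quantum protocol for $\IC_{k,n}$ with error $\varepsilon$ satisfies
\[
  m\ge\frac c{11}\,n^{1-1/(\lfloor k/2\rfloor+1)}\ge\frac c{11}\,n^{(k-1)/(k+1)}.
\]
\end{theorem}

\begin{proof}
Take $d=\lfloor k/2\rfloor$. For odd $k$ we have $\gamma_d=1/2$, and for even
$k$ we have $\gamma_d=\frac12+2^{-k-1}\binom k{k/2}\le\frac34$. Since
$p\ge1-\varepsilon$ and $q\le1$, we may apply~\eqref{eq:solve} with the given
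$c$. Finally, $c^{2/(d+1)}\ge c$ and $d+1\ge(k+1)/2$.
\end{proof}

If $k$ and $\varepsilon<2^{-k}$ are fixed, we may instead take $d=k-1$, for
which $\gamma_d=1-2^{-k}$. This gives the tight bound $m=\Omega(n^{1-1/k})$.

\subsection{Unambiguous Quantum Lower Bound}

\begin{theorem}[Unambiguous Lower Bound]\label{thm:unamb}
Let $0\le\varepsilon<1$. Every unambiguous quantum protocol for $\IC_{k,n}$
that aborts with probability at most $\varepsilon$ satisfies
\[
  m\ge\frac{\sqrt{1-\varepsilon}}{88}\,n^{1-1/k}.
\]
\end{theorem}

\begin{proof}
Take $d=k-1$. Every answer is valid, so $q=p\ge1-\varepsilon$. As
$1-\sqrt{1-2^{-k}}\ge2^{-k-1}$, we may apply~\eqref{eq:solve} with
$c=2^{-k-1}\sqrt{1-\varepsilon}$. For $k\ge2$, we have
$c^{2/k}=2^{-2-2/k}(1-\varepsilon)^{1/k}\ge\sqrt{1-\varepsilon}/8$.
\end{proof}

\section{Conclusion and Open Problems}

The three lower bounds of~\cite{mrv} follow from two short arguments: an
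entropy count for the function, and a triangle inequality for the relation.
Each argument leaves a quantitative question.

\step{XOR Equality with Few Players.}
Our count gains a constant per player. It is tight for $k\ge n$, but gives
only a constant when $k$ is fixed.

\begin{open}
Does $\XEQ_{k,n}$ require $n^{\Omega(1)}$ qubits for some constant $k$?
\end{open}

\step{The Bounded-Error Exponent.}
The authors of~\cite{mrv} ask whether the bounded-error exponent of
$\IC_{k,n}$ is $1-1/k$ or $(k-1)/(k+1)$. Our results show that it is $1-1/k$
when $0<\varepsilon<2^{-k}$, and that it exceeds $(k-1)/(k+1)$ for even $k$
and $\varepsilon<1/4$.

\begin{open}
For fixed $k\ge3$, what is the exponent when $2^{-k}\le\varepsilon<1/4$?
\end{open}

\begin{thebibliography}{99}

\bibitem{bk}
L.~Babai and P.~Kimmel.
Randomized simultaneous messages: solution of a problem of Yao in
communication complexity. In \emph{CCC}, 1997.

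\bibitem{brw}
A.~Ben-Aroya, O.~Regev, and R.~de Wolf.
A hypercontractive inequality for matrix-valued functions with applications
to quantum computing and LDCs. In \emph{FOCS}, 2008.

\bibitem{bgk}
R.~Bottesch, D.~Gavinsky, and H.~Klauck.
Equality, revisited. arXiv:1511.01211, 2015.

\bibitem{bcww}
H.~Buhrman, R.~Cleve, J.~Watrous, and R.~de Wolf.
Quantum fingerprinting. \emph{Physical Review Letters}, 87(16):167902, 2001.

\bibitem{fvdg}
C.~A. Fuchs and J.~van de Graaf.
Cryptographic distinguishability measures for quantum-mechanical states.
\emph{IEEE Transactions on Information Theory}, 45(4):1216--1227, 1999.

\bibitem{giw}
D.~Gavinsky, T.~Ito, and G.~Wang.
Shared randomness and quantum communication in the multi-party model.
In \emph{CCC}, 2013. arXiv:1210.1535.

\bibitem{gkrw}
D.~Gavinsky, J.~Kempe, O.~Regev, and R.~de Wolf.
Bounded-error quantum state identification and exponential separations in
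communication complexity. In \emph{STOC}, 2006. arXiv:quant-ph/0511013.

\bibitem{gkw}
D.~Gavinsky, J.~Kempe, and R.~de Wolf.
Quantum communication cannot simulate a public coin.
arXiv:quant-ph/0411051, 2004.

\bibitem{hr}
C.~Hirche and D.~Reeb.
Bounds on information combining with quantum side information.
arXiv:1706.09752, 2017.

\bibitem{jrs}
R.~Jain, J.~Radhakrishnan, and P.~Sen.
A lower bound for the bounded round quantum communication complexity of set
disjointness. In \emph{FOCS}, 2003.

\bibitem{kb}
R.~Kaas and J.~M. Buhrman.
Mean, median and mode in binomial distributions.
\emph{Statistica Neerlandica}, 34(1):13--18, 1980.

\bibitem{kv}
V.~A. Kaimanovich and A.~M. Vershik.
Random walks on discrete groups: boundary and entropy.
\emph{Annals of Probability}, 11(3):457--490, 1983.

\bibitem{mrv}
P.~Montealegre, I.~Rapaport, and J.~Valenzuela.
On the limits of quantum multiparty simultaneous communication.
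arXiv:2609.10289, 2026.

\bibitem{nayak}
A.~Nayak.
Optimal lower bounds for quantum automata and random access codes.
In \emph{FOCS}, 1999.

\bibitem{watrous}
J.~Watrous.
\emph{The Theory of Quantum Information}. Cambridge University Press, 2018.

\bibitem{yao}
A.~C.-C. Yao.
Some complexity questions related to distributive computing.
In \emph{STOC}, 1979.

\end{thebibliography}

\end{document}
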